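# Waiting times beyond weak lower decoupling: sharp conditions and the weak Gibbs problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristadoro, Degli Esposti, Jakšić and Raquépas proved a waiting-time theorem for cross entropy under a lower-decoupling inequality with an exponentially small error. We show that any error $\delta_n$ with $\sum\delta_n/n<\infty$ suffices, and that this is optimal. We also give a necessary and sufficient conditional form of decoupling. The same method sharpens the Marton–Shields theorem for weak Bernoulli processes from $o(n)$ to $O(\log n)$. Finally, we settle the problem left open by those authors for weak Gibbs measures. The waiting-time theorem is false for them in general. It holds for all measures with constants $O(C_n)$ exactly when $C_n=n^{o(1)}$.

## 1. Introduction

Let $Y=(Y_i)_{i\in\mathbb Z}$ be a stationary process with law $P$ on a countable alphabet $\mathcal A$. Put $\Omega=\mathcal A^{\mathbb N}$ and $T^iY=(Y_{i+1},Y_{i+2},\dots)\in\Omega$. For $a\in\mathcal A^n$ write
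$$P(a)=P(Y_1^n=a),\qquad W(a)=\inf\{k\ge1:Y_k^{k+n-1}=a\}.$$
Call $x\in\Omega$ *admissible* if $P(x_1^n)>0$ for all $n$, and set $W_n=W(x_1^n)$. We study the almost sure validity of
$$\limsup_n\tfrac1n\log W_n\le \bar h(x):=\limsup_n-\tfrac1n\log P(x_1^n)\tag{1}$$
and of the stronger statement
$$\log\big(W_nP(x_1^n)\big)=o(n).\tag{2}$$
Throughout, $X$ is a process independent of $Y$, with law $P_X$. By Fubini's theorem, results for all admissible $x$ apply to $x=X$ whenever the finite marginals of $P_X$ are absolutely continuous with respect to those of $P$. If $-\frac1n\log P(X_1^n)$ converges, then (1) and the lower bound in Theorem 2(a) show that $\frac1n\log W_n$ has the same limit, the cross entropy.

### Previous results

For $P_X=P$ and finite $\mathcal A$, the problem goes back to Wyner and Ziv [WZ]. Shields [Sh] proved (2) for functions of irreducible Markov chains and gave a very weak Bernoulli counterexample. Marton and Shields [MS] proved (2) for weak Bernoulli, that is $\beta$-mixing, processes. Kontoyiannis [Ko1, Ko2] allowed $P_X\ne P$, and obtained finer error bounds, under $\psi$-mixing or summable $\phi$-mixing.

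The main theorem of [CDJR] (Theorem 3.4) proves (1) under the following condition.

**(WLD)** For every $K$ there are $c_n=o(n)$ and $\tau_n\le e^{o(n)}$ with the following property. For each $a\in\mathcal A^n$ and each $B\subset\Omega$ depending on finitely many coordinates, some $0\le\ell\le\tau_n$ satisfies
$$P(Y_1^n=a,\ T^{n+\ell}Y\in B)\ge e^{-c_n}P(a)P(B)-e^{-Kn}.$$

That paper also treats certain polynomial mixing rates under an additional upper-decoupling condition. Later work on large deviations [CR] and Ziv–Merhav estimators [BGPR] uses lower-decoupling conditions stronger than (WLD).

For finite $\mathcal A$, the measure $P$ is *weak Gibbs* if there are a continuous $F:\Omega\to\mathbb R$ and constants $C_n=e^{o(n)}$ such that
$$C_n^{-1}\le P(x_1^n)\,e^{S_nF(x)}\le C_n\quad\text{for all }x,n,\qquad S_nF=\sum_{i=0}^{n-1}F\circ T^i.$$
Extending the waiting-time theorem to these measures is posed as an open problem in [CDJR, Example 6]. To my knowledge it has remained open, and (WLD) has not been weakened since.

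### New results

Let $\delta=(\delta_n)$ be a nonnegative sequence. Say that $P$ satisfies **LD($\delta$)** if for every $K$ there are $c_n=o(n)$ and $\tau_n\le e^{o(n)}$ with the following property. For all large $n$, each $a\in\mathcal A^n$ with $P(a)\ge e^{-Kn}$, and each $B$ as above, some $0\le\ell\le\tau_n$ satisfies
$$P(Y_1^n=a,\ T^{n+\ell}Y\in B)\ge e^{-c_n}P(a)\big(P(B)-\delta_n\big).$$
Condition (WLD), applied with $K+1$, gives LD($\delta$) with $\delta_n=e^{-n/2}$. A $\phi$-mixing process satisfies it with $c_n=0$ and $\delta_n=\phi(\tau_n)$. The next theorem therefore covers both cases.

**Theorem 1 (optimal decoupling error).**

(a) If $P$ satisfies LD($\delta$) and $\sum\delta_n/n<\infty$, then (1) holds a.s. for every admissible $x$.

(b) If $\delta$ is nonincreasing and $\sum\delta_n/n=\infty$, there is a mixing binary process that satisfies LD($\delta$) with $\tau_n=0$, and for which (1) fails a.s. for an admissible constant sequence $x$.

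For example, $\delta_n=(\log n)^{-3/2}$ is allowed in (a). Section 5.1 shows that the resulting class is strictly larger than the (WLD) class.

The next theorem assumes only stationarity. Define
$$G_L(a)=P\big(a\text{ starts at one of the sites }1-L,\dots,0\ \big|\ Y_1^\infty\big).$$

**Theorem 2 (exact criterion).** Let $x$ be admissible.

(a) For any positive integers $L_n$, a.s. for all large $n$,
$$\frac{1}{n^2P(x_1^n)}\le W_n\le\frac{n^2L_n}{G_{L_n}(x_1^n)}.$$

(b) Statement (2) holds a.s. if and only if there are positive integers $L_n$ such that
$$\liminf_n\frac1n\log\frac{G_{L_n}(x_1^n)}{L_nP(x_1^n)}\ge0\quad\text{a.s.}$$

The lower bound in (a) is due to Kontoyiannis. The upper bound is a waiting-time counterpart of his bounds on recurrence times by conditional probabilities [Ko1]; see also [De].

**Corollary 3.** If $Y$ is $\beta$-mixing and $P_X=P$, then a.s.
$$n^{-2}\le W_nP(X_1^n)\le n^7\quad\text{for all large }n.$$
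No mixing rate, finite alphabet or finite entropy is required.

For weak Gibbs measures put
$$v_n=\sup\{|S_nF(x)-S_nF(z)|:x_1^n=z_1^n\},\qquad \kappa(F)=\limsup_n\frac{v_n}{\log n}.$$
Note that $v_n\le2\log C_n$.

**Theorem 4.** Let $P$ be weak Gibbs with $\kappa=\kappa(F)<1$. For every process $X$, almost surely,
$$\limsup_n\frac1n\log\big(W_nP(X_1^n)\big)\le\frac{\kappa}{1-\kappa}\,D,\qquad D:=\limsup_n\frac1n\log\frac{P_X(X_1^n)}{P(X_1^n)}.$$
In particular, (2) holds a.s. if $P_X=P$, and it holds a.s. for every $x$ if $\kappa=0$. If $P_X=P$ and $C_n$ grows at most polynomially, the error in (2) is $O(\log n)$.

**Theorem 5 (exact weak Gibbs threshold).** Let $C_n\ge1$ be nondecreasing with $\log C_n=o(n)$. The following are equivalent:

(i) $C_n=n^{o(1)}$.

(ii) Statement (2) holds a.s. for every weak Gibbs $P$ with constants $O(C_n)$ and every stationary $X$.

If (i) fails, even (1) fails for a binary weak Bernoulli $P$ in this class and a constant $X$.

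**Theorem 6 (failure for equal laws).** There is an absolute constant $A$ with the following property. For every $b:\mathbb N\to\mathbb N$ there is a mixing binary weak Gibbs measure $P$, with $C_n=O(n^A)$, such that for $P_X=P$ we have $W_n\ge b(n)$ infinitely often a.s. Moreover, the probability that $W_n\ge b(n)$ does not tend to $0$.

I do not know whether the coefficient $\kappa/(1-\kappa)$ or the range $\kappa<1$ in Theorem 4 is optimal. The coefficient has the correct order as $\kappa\to0$; see the end of Section 6.

## 2. Upper bounds from Kac's decomposition

Fix a word $a$ and write $W=W(a)$. Let $O_k$ be the event that $a$ starts at site $k$, and put $V=\inf\{k\ge1:O_{1-k}\text{ occurs}\}$. Thus $G_L(a)=P(V\le L\mid Y_1^\infty)$. We use the decomposition behind Kac's lemma [Ka].

**Lemma 7.** For $L\in\mathbb N$ and $\lambda>0$,
$$E[W1_{V\le L}]\le L,\qquad P(W>\lambda V)\le1/\lambda,\qquad P(V>\lambda W)\le1/\lambda.$$

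*Proof.* By Poincaré recurrence, $V$ and $W$ are a.s. both finite or both infinite. Let $q_m=P(O_0,\,W=m)$. Stationarity gives $P(V=i,W=j)=q_{i+j-1}$, so $\sum_m mq_m\le1$. Hence
$$E[W1_{V=i}]=\sum_j jq_{i+j-1}\le1$$
for each $i$, which proves the first bound. Among the $m$ pairs with $i+j-1=m$, at most $m/\lambda$ satisfy $j>\lambda i$. This proves the second bound, and the third is symmetric. ∎

**Proof of Theorem 1(a).** We may assume $\bar h(x)<K<\infty$. For large $n$, apply LD($\delta$) to $a=x_1^n$ and $B=\{W(a)>t\}$. By stationarity and Lemma 7,
$$e^{-c_n}P(a)\big(P(B)-\delta_n\big)\le P(V\le n+\tau_n,\ W>t)\le\frac{n+\tau_n}{t}.$$
With $t=e^{\epsilon n}/P(a)$ this becomes
$$P\big(W_nP(x_1^n)>e^{\epsilon n}\big)\le\delta_n+(n+\tau_n)e^{c_n-\epsilon n}.\tag{3}$$
Fix $\lambda>1$. For large $j$, let $n_j$ minimize $\delta_n$ over the integers in $[\lambda^j,\lambda^{j+1})$. The sum of $1/n$ over this interval tends to $\log\lambda$, so $\sum_j\delta_{n_j}<\infty$. By (3) and Borel–Cantelli, $\limsup_j n_j^{-1}\log W_{n_j}\le\bar h(x)$ a.s.

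Since $W_n$ is nondecreasing and $n_j/n_{j-1}\le\lambda^2$, we get $\limsup_n n^{-1}\log W_n\le\lambda^2\bar h(x)$. Let $\lambda\downarrow1$ along a sequence. ∎

**Proof of Theorem 2.** A union bound gives $P(W\le t)\le tP(a)$. Since $W$ is a function of $Y_1^\infty$, Lemma 7 gives
$$E[W\,G_L(a)]\le L,\tag{4}$$
with the convention $\infty\cdot0=0$. Markov's inequality and Borel–Cantelli yield (a), and hence sufficiency in (b).

Conversely, assume (2). Choose increasing $n_k$ such that
$$P\Big(\sup_{n\ge n_k}\tfrac1n\log\big(W_nP(x_1^n)\big)>1/k\Big)\le2^{-k}.$$
Put $t_n=e^{n/k}/P(x_1^n)$ for $n_k\le n<n_{k+1}$. Then a.s. $W_n\le t_n$ eventually. With $L_n=\lceil n^2t_n\rceil$ and $a=x_1^n$, Lemma 7 gives
$$E\big[1_{W\le t_n}(1-G_{L_n}(a))\big]=P(W\le t_n,\ V>L_n)\le n^{-2}.$$
Summing over $n$ shows that $G_{L_n}(x_1^n)\to1$ a.s. Since $L_nP(x_1^n)=e^{o(n)}$, necessity follows. ∎

**Proof of Corollary 3.** Let $G'_L(a)$ be the conditional probability, given $Y_{-\infty}^0$, that $a$ ends at one of the sites $1,\dots,L$. Let $V'=\inf\{k\ge1:a\text{ ends at }1-k\}$. Applying (4) to the reversed process gives $E[V'G'_L(a)]\le L$. If $|a|=n$, then $V\le V'+n-1\le nV'$, and $P(W>n^2V)\le n^{-2}$. Borel–Cantelli therefore gives, a.s. for every $\ell\ge0$,
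$$W_n\le\frac{n^5(n+\ell)}{G'_{n+\ell}(X_1^n)}\quad\text{for all large }n.\tag{5}$$

Let $\beta(\ell)$ be the total variation distance between the law of $(Y_{-\infty}^0,Y_{\ell+1}^\infty)$ and the product of its marginals. By assumption $\beta(\ell)\to0$. For fixed $\ell$ define
$$r_n=\frac{P(Y_{\ell+1}^{\ell+n}=a\mid Y_{-\infty}^0)}{P(a)}\bigg|_{a=X_1^n}.$$
Because $P_X=P$, this is a martingale for the filtration $\sigma(Y_{-\infty}^0,X_1^n)$, and $E(1-r_n)_+\le\beta(\ell)$. By Doob's inequality, $\inf_nr_n<1/2$ has probability at most $2\beta(\ell)$.

So a.s. there is an $\ell$ such that $G'_{n+\ell}(X_1^n)\ge P(X_1^n)/2$ for all $n$. Now (5) gives the upper bound, and Theorem 2(a) gives the lower bound. ∎

## 3. Weak Gibbs measures: proof of Theorem 4

We insert words at random into a sample of $Y$ and compare the entropy gained with the energy spent. Entropy–energy comparisons are classical [LR, SS], and logarithmic growth of $v_n$ appears in Pavlov's work on uniqueness of equilibrium states [Pa].

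In this section, fix any $\kappa\in(\kappa(F),1)$ and $c\ge0$ such that
$$e^{v_m}\le b_m:=e^cm^\kappa\quad\text{for all }m.$$
The weak Gibbs property has two consequences.

First, taking expected logarithms shows that the entropy rate is $h=\int F\,dP$. By the chain rule, $H(Y_1^N\mid T^NY)=Nh$.

Second, the numbers $z_m=\sum_{w\in\mathcal A^m}\inf_y e^{-S_mF(wy)}$ satisfy $z_m^k\le z_{km}\le C_{km}$ for all $k$. Thus $z_m\le1$, and
$$\sum_{w\in\mathcal A^m}e^{-S_mF(wy)}\le b_m\quad\text{for all }y\in\Omega.\tag{6}$$

For measurable $\Gamma\subset\Omega$ define
$$Q_n(\Gamma)=\int\sum_{a\in\mathcal A^n}1_\Gamma(ay)\,e^{-S_nF(ay)}\,dP(y).$$

**Lemma 8 (insertion inequality).** With $c'=2e^{2c+2}$,
$$Q_n(\Gamma)\le c'n^2P(\Gamma)^{1-\kappa}.$$

*Proof.* Put $q=Q_n(\Gamma)$ and $\rho=P(\Gamma)$, and assume $q>0$. Fix $0<t\le1/b_n$ and let $r=tq$, so $r\le1$. The error terms below refer to $N\to\infty$ with everything else fixed.

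Given $Y$, choose words $I_1,\dots,I_N$ independently. Let $I_i=a\in\mathcal A^n$ with probability
$$t\,1_\Gamma(aT^iY)\,e^{-S_nF(aT^iY)},$$
and let $I_i$ be empty otherwise. This is possible by (6). Each $I_i$ is nonempty with unconditional probability $r$. Let $M$ be the number of nonempty $I_i$, and set
$$Z_i=Y_1I_1\cdots Y_iI_i,\qquad Z=Z_N,\qquad U=T^NY,\qquad \mathcal E=E\sum_{i:I_i\ne\emptyset}S_nF(I_iT^iY).$$

*Entropy gained.* Discarding the entropy terms of the empty outcomes gives
$$H(Y_1^N,I_1^N\mid U)\ge Nh+\mathcal E+Nr\log(1/t).\tag{7}$$

*Cost of decoding.* Call $i$ a *candidate* if $|Z_i|\ge n$ and the last $n$ letters $w$ of $Z_i$ satisfy $wT^iY\in\Gamma$. Every $i$ with $I_i\neq\emptyset$ is a candidate. If $i\ge n$ is a candidate, then either $T^{i-n}Y\in\Gamma$ or one of $I_{i-n+1},\dots,I_i$ is nonempty. The number $J$ of candidates therefore satisfies
$$EJ\le n+N(\rho+nr).$$

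Let $\Xi$ be the binary string recording, for the candidates in decreasing order, whether $I_i$ is nonempty. Then $(Z,U,\Xi)$ determines $(Y_1^N,I_1^N)$. Indeed, $(Z_i,T^iY)$ shows whether $i$ is a candidate. If it is not, $I_i$ is empty. If it is, the next bit of $\Xi$ determines $I_i$. Removing $I_i$ reveals $Y_i$, and hence $(Z_{i-1},T^{i-1}Y)$.

The string $\Xi$ has length $J$ and contains $M$ ones. Use $\binom JM\le\lambda^{-M}e^{\lambda J}$ with $\lambda=r/(\rho+nr)$ to obtain
$$H(\Xi)\le2\log(N+1)+E\log\binom JM\le Nr\Big(1+\log\frac{\rho+nr}{r}\Big)+O(\log N).\tag{8}$$

*Energy spent.* Since $|Z|\le(n+1)N$, Jensen's inequality and (6) give
$$H(Z\mid U)\le E\,S_{|Z|}F(ZU)+\log\sum_{m\le(n+1)N}b_m.$$
The insertions cut $Y_1^N$ into at most $M+1$ segments. The Birkhoff sum over a segment of length $l$ in $ZU$ differs from the corresponding sum in $Y$ by at most
$$v_l\le c+\kappa\log(1/r)+rl.$$
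The sum over an inserted word differs from $S_nF(I_iT^iY)$ by at most $\log b_n$. As $ES_NF(Y)=Nh$, we obtain
$$H(Z\mid U)\le Nh+\mathcal E+Nr\big(c+1+\log b_n+\kappa\log(1/r)\big)+O(\log N).\tag{9}$$

*Comparison.* By decodability, the left side of (7) is at most $H(Z\mid U)+H(\Xi)$. Combine (7)–(9), divide by $Nr$, and let $N\to\infty$. Since $1/t=q/r$,
$$q\le e^{c+2}b_n(\rho+nr)r^{-\kappa}\qquad\text{for all }0<r\le q/b_n.$$
If $\rho=0$, letting $r\to0$ contradicts $q>0$. If $0<\rho\le q/b_n$, take $r=\rho$. If $\rho>q/b_n$, then $q<b_n\rho^{1-\kappa}$ directly. In both remaining cases the lemma follows. ∎

**Proof of Theorem 4.** Let $g_n(a\mid y)=P(Y_{1-n}^0=a\mid Y_1^\infty=y)$, and for $s>0$ put
$$\Gamma_{n,s}=\{ay:\ a\in\mathcal A^n,\ g_n(a\mid y)<s\,e^{-S_nF(ay)}\}.$$
Then $P(\Gamma_{n,s})\le sQ_n(\Gamma_{n,s})$. Substituting this into Lemma 8 gives
$$Q_n(\Gamma_{n,s})\le(c'n^2)^{1/\kappa}s^{(1-\kappa)/\kappa}.\tag{10}$$
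If the concatenation $X_1^nY_1^\infty$ is not in $\Gamma_{n,s}$, then
$$G_n(X_1^n)\ge g_n(X_1^n\mid Y_1^\infty)\ge sP(X_1^n)/C_n.\tag{11}$$

Fix $d>0$ and $\sigma>\kappa d/(1-\kappa)$, and let $s=e^{-\sigma n}$. The event
$$\{P_X(X_1^n)\le e^{dn}P(X_1^n),\ \ X_1^nY_1^\infty\in\Gamma_{n,s}\}$$
has probability at most $e^{dn}C_nQ_n(\Gamma_{n,s})$, which is summable by (10). Hence (11) holds eventually a.s. on $\{D<d\}$. Theorem 2(a) with $L_n=n$ then gives
$$\limsup_n\tfrac1n\log\big(W_nP(X_1^n)\big)\le\sigma\quad\text{a.s. on }\{D<d\}.$$
We have $D\le\|F\|_\infty$. Also $D\ge0$ a.s., by Borel–Cantelli and $E[P(X_1^n)/P_X(X_1^n)]\le1$. Taking rational $d,\sigma$ and letting $\kappa\downarrow\kappa(F)$ proves the stated bound. The two cases of (2) follow using the lower bound in Theorem 2(a).

If $P_X=P$ and $C_n$ is polynomially bounded, use $d=0$ and $s=n^{-u}$, with $u$ so large that $C_nQ_n(\Gamma_{n,s})$ is summable. This gives $W_nP(X_1^n)\le n^{u+3}C_n$ eventually. ∎

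## 4. Constructing potentials

Cuneo [Cu] showed that asymptotically additive sequences are within $o(n)$ of Birkhoff sums of a continuous function. Our counterexamples need a quantitative statement of this kind.

**Lemma 9.** Let $f$ be a real function on nonempty words over a finite alphabet. Let $1=M_0<M_1<\cdots$ be integers, and let $0\le d_0\le d_1\le\cdots$ satisfy $\sum d_k/M_k<\infty$. Suppose that
$$|f(uv)-f(u)-f(v)|\le d_k\quad\text{whenever }|uv|\le3M_{k+1}.$$
Then there is a continuous $F$ such that, for all $x$ and $N$,
$$|S_NF(x)-f(x_1^N)|\le15\sum_{k\ge0}d_k\min(1,N/M_k).$$

*Proof.* With $M=M_{k+1}$, define
$$\varphi_k(x)=\frac1M\sum_{m=M+1}^{2M}\big(f(x_1^m)-f(x_2^m)\big).$$
Then
$$S_N\varphi_k(x)=\frac1M\sum_{i=1}^N\ \sum_{m=i+M}^{i+2M-1}\big(f(x_i^m)-f(x_{i+1}^m)\big).$$
Let $N\le M$ and fix a residue class modulo $M$. For each $i$, exactly one $m$ in the inner sum belongs to this class. This $m$ is constant on each of at most two intervals that partition $[1,N]$. On such an interval $[s,t]$ the sum telescopes to $f(x_s^m)-f(x_{t+1}^m)$, which is within $d_k$ of $f(x_s^t)$. Therefore
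$$|S_N\varphi_k(x)-f(x_1^N)|\le3d_k\quad\text{for }N\le M_{k+1}.\tag{12}$$

For $k\ge1$ let $\psi_k=\varphi_k-\varphi_{k-1}$ and $\bar\psi_k=S_{M_k}\psi_k/M_k$. By (12), $\|S_i\psi_k\|_\infty\le6d_k$ for $i\le M_k$. So $\|\bar\psi_k\|_\infty\le6d_k/M_k$, and $F=\varphi_0+\sum_{k\ge1}\bar\psi_k$ is continuous. Averaging the identity
$$S_N\psi_k\circ T^i-S_N\psi_k=S_i\psi_k\circ T^N-S_i\psi_k$$
over $0\le i<M_k$ gives $\|S_N\bar\psi_k-S_N\psi_k\|_\infty\le12d_k$. Hence, for $M_j\le N<M_{j+1}$,
$$\|S_NF-S_N\varphi_j\|_\infty\le12\sum_{k\le j}d_k+6N\sum_{k>j}d_k/M_k.$$
Combine this with (12). ∎

## 5. Masked coin tosses: Theorems 1(b) and 6

Like Shields's counterexample [Sh], our examples hide words from the sample on a sequence of time scales.

Start with independent fair bits and independent *levels* $j\ge1$. Level $j$ has an integer period $m_j$, with $m_{j+1}\ge2m_j$, and an activity $\epsilon_j\in(0,1/2]$. It cuts $\mathbb Z$ into blocks by a stationary renewal process. Block lengths have finite mean and equal $1$ with positive probability. Each block is independently *active* with probability $\epsilon_j$. An active block chooses a uniform residue class modulo $m_j$ and *masks* its own sites in that class.

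Obtain $Y$ by replacing with $0$ every bit masked at some level. Let $P_k$ be the law obtained using only the levels $j\le k$.

Each mask is a function of an irreducible, aperiodic, positive recurrent Markov chain. Its state is the remaining block length together with the block's choice relative to the current site. Thus $P$ and the $P_k$ are factors of products of mixing systems, so they are mixing. Each $P_k$ has full support. We use three further facts.

* **(M1)** An active level-$j$ block contains no occurrence of $1^{m_j}$.
* **(M2)** Level $j$ masks some site of $[1,N]$ with probability at most $\epsilon_jN/m_j$.
* **(M3)** If $|w|\le N$ and $s=N\sum_{j>k}1/m_j$, then $(1-s)P_k(w)\le P(w)\le e^{2s}P_k(w)$.

The first two are immediate, and (M2) gives the lower bound in (M3). For the upper bound, each additional masked site multiplies the conditional probability of $w$ by at most $2$. Condition on the level-$j$ cuts, and consider a block that meets $[1,N]$ in $l$ sites and masks $R$ of them. Then $E2^R\le1+l/m_j$ if $l\le m_j$, and $R\le2l/m_j$ otherwise. In both cases $E2^R\le e^{2l/m_j}$. Multiply over blocks and levels.

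### 5.1 Proof of Theorem 1(b)

Take $m_j=2^j$ and $N_j=16^{m_j}$. At level $j$, cut between each pair of adjacent sites independently with probability $1/N_j$.

The sequence $u_k=\min(1,\delta_{2^k})$ is nonincreasing and has infinite sum. Partition $\mathbb N$ into consecutive finite intervals so that the sum of $2^{-w}u_{j+w}$ over $j$ in the $w$-th interval is at least $1$. Let $w(j)\ge1$ be the index of the interval containing $j$, and set
$$\epsilon_j=2^{-w(j)}u_{j+w(j)}.$$
Then $\epsilon_j$ is nonincreasing and $\sum\epsilon_j=\infty$.

*Decoupling.* Let $2^{k-1}<n\le2^k$, and let $i$ be minimal with $i+w(i)\ge k$. As $n\to\infty$, we have $i\to\infty$ and $k-i\ge w(i-1)\to\infty$. Let $\mathcal H$ be the event that no level above $i$ masks a site of $[1,n]$. By (M2),
$$P(\mathcal H^c)\le\sum_{j>i}\epsilon_j2^{k-j}\le\epsilon_i2^{k-i}\le u_k\le\delta_n.$$

Let $\mathcal R$ be the event that every level $j\le i$ has a cut between $n$ and $n+1$. Then $P(\mathcal R)\ge16^{-2^{i+1}}=e^{-o(n)}$. Given $\mathcal R$, the masks of these levels on the two sides of the cut are independent and keep their unconditional laws. Therefore, for all $a\in\{0,1\}^n$ and all $B$,
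$$P(Y_1^n=a,\ T^nY\in B)\ge P(\mathcal R)\,P_i(a)\,P(\mathcal H,\ T^nY\in B).$$
The last factor is at least $P(B)-\delta_n$. By (M3), $P_i(a)\ge e^{-2n2^{-i}}P(a)=e^{-o(n)}P(a)$. This proves LD($\delta$) with $\tau_n=0$.

*Failure of (1).* Let $x=111\cdots$. A level $j\le k$ covers $[1,n]$ by one inactive block with probability at least $\frac12(1-1/N_j)^n$. By (M2), the levels above $k$ all miss $[1,n]$ with probability at least $1/2$. Since $\prod_j(1-1/N_j)\ge1/2$,
$$P(1^n)\ge2^{-k-1}4^{-n},\qquad\text{so }\bar h(x)\le\log4.$$
On the other hand, level $j$ covers $[1,N_j]$ by one active block with probability at least $\epsilon_j/e$. These events are independent, so a.s. infinitely many occur. By (M1), each gives $W_{m_j}\ge N_j-m_j$. Hence $\limsup_n\frac1n\log W_n\ge\log16$ a.s. ∎

**Theorem 1(a) is a strict extension.** In this construction take instead $\epsilon_j=1/(2j^2)$ and $i=k-\lfloor\frac12\log_2k\rfloor$. The same proof gives LD($\delta$) with $\delta_n=O((\log n)^{-3/2})$. For large $n=2^j$, however, $P(W_nP(1^n)>2^n)\ge\epsilon_j/e$. Under (WLD), inequality (3) would make this probability exponentially small in $n$. So (WLD) fails.

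### 5.2 Proof of Theorem 6

Take $\epsilon_k=1/2$ and $m_1=48$. Given the levels below $k$ and the period $m_k$, choose $n_k\ge m_k$ so that, under $P_{k-1}$, the first $n_k$ letters contain $1^{m_k}$ with probability at least $1-2^{-k}$. This is possible by ergodicity and full support. Put
$$N_k=4\max(n_k,b(n_k)),\qquad m_{k+1}=N_k^2.$$

A level-$k$ block has length $l$ with probability $l^{-3}$ for $2\le l<N_k$, length $N_k$ with probability $1/N_k$, and length $1$ otherwise. Every length $l\le N_k$ then has probability at least $1/(2l^3)$, and the mean length is less than $3$.

*Long waiting times.* Build $X$ from an independent copy of the construction. The number of sites from $1$ to the end of its level-$k$ block takes each value in $\{1,\dots,N_k\}$ with probability at least $1/(3N_k)$. So one block covers $[1,N_k/2]$ with probability at least $1/6$.

Let $\mathcal B_k$ be the event that this happens for both processes, with the block inactive for $X$ and active for $Y$. The $\mathcal B_k$ are independent and have probability at least $1/144$.

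By (M2), the levels of $X$ above $k$ mask a site of $[1,n_k]$ with probability at most $1/N_k$. So, outside an event of summable probability $2^{-k}+1/N_k$, the event $\mathcal B_k$ implies that $X_1^{n_k}$ contains $1^{m_k}$. By (M1) it then implies
$$W_{n_k}\ge N_k/2-n_k\ge b(n_k).$$
This and the Borel–Cantelli lemmas give both assertions about $W_n$.

*The weak Gibbs property.* Fix a level $j$, and let $\nu$ be the law of its mask. Consider mask patterns $\sigma,\sigma'$ on adjacent windows of total length $N$. Put
$$\alpha=\frac1{4m_j\min(N,N_j)^3}.$$
Let $\mathcal R$ be the event of a cut between the windows. It has probability at least $1/3$.

Let $S$ record the choice made by the first block meeting the right window, and the number of its sites in that window. Given $S$, the right pattern is independent of the left pattern and of $\mathcal R$. Given $\mathcal R$, every possible value of $S$ has probability at least $\alpha$. With $\mu=\max_sP(\sigma'\mid S=s)$ we get
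$$\nu(\sigma\sigma')\le\nu(\sigma)\mu,\qquad 3\nu(\sigma')\ge P(\sigma'\mid\mathcal R)\ge\alpha\mu\ge\alpha\nu(\sigma').$$
By symmetry, $P(\sigma\mid\mathcal R)\ge\alpha\nu(\sigma)$. The two patterns are independent given $\mathcal R$. It follows that
$$\Lambda_j^{-1}\nu(\sigma)\nu(\sigma')\le\nu(\sigma\sigma')\le\Lambda_j\nu(\sigma)\nu(\sigma'),\qquad \Lambda_j=3\alpha^{-2}=48m_j^2\min(N,N_j)^6.$$
Given all masks, the letters are independent. So for $|uv|=N$, the ratio $P_k(uv)/(P_k(u)P_k(v))$ and its inverse are at most $\prod_{j\le k}\Lambda_j$.

Let $k$ be the largest index with $m_k<4N$, or $0$ if there is none. By (M3), $P/P_k\in[1/2,e]$ on words of length at most $N$. If $k\ge1$, then $\Lambda_k\le768N^8$, while $\Lambda_j\le N_j^9$ and $\prod_{j<k}N_j\le m_k<4N$. Consequently
$$|\log P(uv)-\log P(u)-\log P(v)|\le17\log|uv|+O(1),$$
with an absolute constant.

Apply Lemma 9 to $f=-\log P$, with $M_k=2^{2^k-1}$ and $d_k=O(2^k)$. The terms with $M_k\le N^2$ sum to $O(\log(N+1))$. The others sum to at most $\sum_kd_kM_k^{-1/2}<\infty$. Thus $P$ is weak Gibbs with $C_n=O(n^A)$ for an absolute $A$. ∎

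## 6. Proof of Theorem 5

If (i) holds, then $\kappa(F)=0$ and Theorem 4 gives (ii).

Suppose (i) fails, so that $C_n\ge n^\gamma$ infinitely often for some $\gamma\in(0,1]$. We will make the long runs of zeros in fair coin tossing occur in clusters, without changing their frequencies.

### Parameters

Let
$$K_j=2^{2^{j-1}},\qquad p_j=\frac1{1+K_j^2},\qquad\theta=\frac\gamma{8000},\qquad\eta_j=K_j^{-\theta}.$$
If $C_n\ge n^\gamma$ and $K_{j-2}\le n<K_{j-1}$, monotonicity gives
$$C_N\ge K_j^{\gamma/4}\quad\text{for all }N\ge K_j^{1/2}.\tag{13}$$
Choose an infinite set $\mathcal J=\{j_1<j_2<\cdots\}$ of indices that satisfy (13) and $\eta_j\le1/4$.

### Clustered digits

We take independent stationary binary processes $\xi^{(j)}$, $j\ge0$. For $j\notin\mathcal J$, let $\xi^{(j)}$ be i.i.d. Bernoulli($p_j$).

For $j\in\mathcal J$, drop the index and let $\xi$ indicate the points of a stationary renewal process. Each interarrival time $\tau$ is *slow* with probability $\eta/(1+\eta)$ and *fast* otherwise. Given its type, its hazard rate $P(\tau=l\mid\tau\ge l)$ is $p$ for $l\le K$. For $l>K$ it is $\eta p$ in the slow case and $p/\eta$ in the fast case. This process has three properties.

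**(R1)** *On windows of length at most $K$, $\xi$ is i.i.d. Bernoulli($p$).*

Indeed,
$$E[\tau-K\mid\tau>K]=\frac{\eta}{1+\eta}\cdot\frac1{\eta p}+\frac1{1+\eta}\cdot\frac\eta p=\frac1p,$$
so $E\tau=1/p$. The first renewal is therefore at $l\le K$ with probability $pP(\tau\ge l)=p(1-p)^{l-1}$. Later gaps within the window also follow the geometric law.

**(R2)** *For adjacent patterns, $\eta^4\le P(\sigma\sigma')/(P(\sigma)P(\sigma'))\le\eta^{-4}$.*

All hazards lie in $[\eta p,p/\eta]$. Also $P(\text{slow}\mid\tau>s)\ge\eta/2$ and $(1-p)^K\ge1/2$. So for all $s\ge0$ and $l\ge1$,
$$\tfrac14\eta^2p\,(1-\eta p)^{l-1}\le P(\tau=s+l\mid\tau>s)\le\eta^{-1}p\,(1-\eta p)^{l-1}.$$
The conditional laws of the future given any two pasts are thus within a factor $4\eta^{-3}\le\eta^{-4}$ of each other.

**(R3)** *The process $\xi$ is a function of a mixing finite Markov chain. This chain has a "ground state" with $\xi=0$, stationary probability at least $1-2\eta$, and exit probability $\eta p$.*

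Take the state to be the time since the last renewal if that is less than $K$, and the type otherwise. The ground state is "slow". Its probability is $(1-p)^K/(1+\eta)\ge1-2\eta$.

For $j\notin\mathcal J$, use $\xi^{(j)}$ itself as the chain, with ground state $0$.

### The process $Y$

Put $R_i=\sum_{j\ge0}2^j\xi_i^{(j)}$, which is finite a.s. Since $p_j/(1-p_j)=2^{-2^j}$, we have $P(R_i=r)=2^{-r-1}$. Let $Y$ be the stationary concatenation of the blocks $0^{R_i}1$, defined as follows.

Because $\sum_j(\eta_j+p_j)<\infty$, all but finitely many of the chains are in their ground state at any given time. Their product is therefore a countable-state stationary Markov chain, with stationary law $\pi$, and $R_i$ is a function $R(z)$ of its state $z$. The product chain is mixing, hence irreducible on its support.

Form the chain on pairs $(z,u)$ with $0\le u\le R(z)$. It decreases $u$ by one when $u>0$. From $(z,0)$ it moves to $(z',R(z'))$, where $z'$ is drawn by a step of the product chain. Its stationary law is $\pi(z)/2$. Let $Y_i=1$ exactly when $u=0$ at time $i$.

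This chain is irreducible. It is aperiodic because the state with all coordinates in their ground state has a self-loop. Stationary, irreducible, aperiodic countable-state Markov chains are $\beta$-mixing [Br, §3]. So $Y$ is weak Bernoulli.

For a word $w=0^s1\,0^{r_1}1\cdots0^{r_m}1\,0^t$ with $m\ge0$, the construction gives
$$P(w)=\tfrac12P(R_0\ge s,\ R_1^m=r_1^m,\ R_{m+1}\ge t).\tag{14}$$
In particular $P(0^s1)=2^{-s-1}$, and so $P(0^n)=2^{-n}$.

### The weak Gibbs constants

For $r=(r_1,\dots,r_m)$ put
$$\zeta(r)=\log\frac{P(R_1^m=r)}{\prod_i2^{-r_i-1}},\qquad\Delta(m)=4\theta\sum_{j\in\mathcal J,\ K_j<m}\log K_j.$$
Then $\zeta(r)=0$ when $m\le1$. Independence of the digit processes, (R1) and (R2) give
$$|\zeta(rr')-\zeta(r)-\zeta(r')|\le\Delta(|rr'|).\tag{15}$$

Let $r(w)=(r_1,\dots,r_m)$ be the list of interior runs of $w$ in (14), and let it be empty for $w=0^n$. If the $R_i$ were independent, (14) would equal $2^{-|w|}$. Hence $2^{|w|}P(w)$ is a weighted average of the numbers $e^{\zeta(r_0,r(w),r_{m+1})}$ with $r_0\ge s$ and $r_{m+1}\ge t$. By (15),
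$$\big|\log\big(2^{|w|}P(w)\big)-\zeta(r(w))\big|\le2\Delta(|w|+1).$$
This also holds for $w=0^n$. The list $r(uv)$ consists of $r(u)$, at most one further entry, and $r(v)$. Therefore
$$|\log P(uv)-\log P(u)-\log P(v)|\le8\Delta(|uv|+1).$$

Lemma 9 now applies to $f=-\log P$, with $d_0=0$ and, for $k\ge1$,
$$M_k=K_{j_k}/4,\qquad d_k=64\theta\log K_{j_k}.$$
In the resulting bound, the terms with $K_{j_k}^{1/2}>N$ contribute at most $60\sum_kd_kK_{j_k}^{-1/2}<\infty$. If there are other terms, let $K_*$ be the largest $K_{j_k}$ among them. By (13) they contribute at most
$$1920\,\theta\log K_*\le\tfrac\gamma4\log K_*\le\log C_N.$$
Thus $P$ is weak Gibbs with constants $O(C_N)$.

### Failure of (1)

Let $j\in\mathcal J$, $n=2^j$, $K=K_j=2^{n/2}$ and $t=\lfloor K^{2+\theta/2}\rfloor$. The inequality $R_i\ge n$ requires a nonzero digit of index at least $j$. By (R3) and a union bound,
$$P\Big(\max_{1\le i\le t}R_i\ge n\Big)\le2\eta_j+t\eta_jp_j+t\sum_{l>j}p_l\le3K^{-\theta/2}+2K^{-1}.$$
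This is summable over $j$. So a.s. $\max_{1\le i\le t}R_i<n$ for all large $j\in\mathcal J$.

The run lengths of the blocks of $Y$, starting with the block containing site $1$, have a law with density $(R_1+1)/2$ relative to that of $(R_i)_{i\ge1}$. The same almost sure statement therefore holds for them. The first $t$ of these blocks cover $[1,t]$, so $W(0^n)>t$ for all large $j\in\mathcal J$. For $x=000\cdots$ we conclude that, almost surely,
$$\limsup_n\tfrac1n\log W_n\ge(1+\theta/4)\log2>\log2=\bar h(x).$$
This proves Theorem 5. ∎

With $C_n=n^\gamma$, this example has $\kappa(F)\le2\gamma$ and $D=\log2$. The left side of the bound in Theorem 4 is at least $\gamma D/32000$. So the coefficient $\kappa/(1-\kappa)$ cannot be replaced by $o(\kappa)$.

## References

[BGPR] N. Barnfield, R. Grondin, G. Pozzoli, R. Raquépas, *On the Ziv–Merhav theorem beyond Markovianity II: leveraging the thermodynamic formalism*, arXiv:2312.02098.

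[Br] R. C. Bradley, *Basic properties of strong mixing conditions. A survey and some open questions*, Probab. Surv. 2 (2005).

[CDJR] G. Cristadoro, M. Degli Esposti, V. Jakšić, R. Raquépas, *On a waiting-time result of Kontoyiannis: mixing or decoupling?*, arXiv:2209.09717.

[CR] N. Cuneo, R. Raquépas, *Large deviations of return times and related entropy estimators on shift spaces*, arXiv:2306.05277.

[Cu] N. Cuneo, *Additive, almost additive and asymptotically additive potential sequences are equivalent*, arXiv:1909.08643.

[De] Ł. Dębowski, *Repetition and recurrence times: dual statements and summable mixing rates*, arXiv:2306.14703.

[Ka] M. Kac, *On the notion of recurrence in discrete stochastic processes*, Bull. Amer. Math. Soc. 53 (1947).

[Ko1] I. Kontoyiannis, *Asymptotic recurrence and waiting times for stationary processes*, J. Theoret. Probab. 11 (1998).

[Ko2] I. Kontoyiannis, *Recurrence and waiting times in stationary processes, and their applications in data compression*, Ph.D. thesis, Stanford, 1998.

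[LR] O. E. Lanford, D. Ruelle, *Observables at infinity and states with short range correlations in statistical mechanics*, Comm. Math. Phys. 13 (1969).

[MS] K. Marton, P. C. Shields, *Almost-sure waiting time results for weak and very weak Bernoulli processes*, Ergodic Theory Dynam. Systems 15 (1995).

[Pa] R. Pavlov, *On non-uniform specification and uniqueness of the equilibrium state in expansive systems*, Nonlinearity 32 (2019).

[Sh] P. C. Shields, *Waiting times: positive and negative results on the Wyner–Ziv problem*, J. Theoret. Probab. 6 (1993).

[SS] B. Simon, A. D. Sokal, *Rigorous entropy-energy arguments*, J. Stat. Phys. 25 (1981).

[WZ] A. D. Wyner, J. Ziv, *Some asymptotic properties of the entropy of a stationary ergodic data source with applications to data compression*, IEEE Trans. Inform. Theory 35 (1989).
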